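\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\sg}{\mathfrak S}
\newcommand{\m}{\mathbf m}
\newcommand{\Exc}{\mathrm{EXC}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\nest}{\mathrm{nest}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_z}

\title[Inequalities for the excedance set]
{Correlation inequalities for the excedance set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 05A20, 05A30}

\begin{document}

\begin{abstract}
Ehrenborg and Steingr\'{\i}msson conjectured four quadratic
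inequalities for the number of permutations with a prescribed excedance
set. We prove all four, determine the cases of equality, and show that
they hold coefficient by coefficient when permutations are counted by
inversions and nestings. We derive them from one lattice inequality,
which is valid for the rearrangements of an arbitrary multiset. The
difference between the two sides of that inequality is given a
combinatorial interpretation.
\end{abstract}

\maketitle

\section{Introduction}

Excedances of permutations and words have been counted since the work
of MacMahon \cite{mac}. The finer problem of counting permutations by
the positions of their excedances was taken up by Ehrenborg and
Steingr\'{\i}msson \cite{es} in 2000. The resulting numbers have since
appeared in the study of Ferrers graphs \cite{ew}, permutation tableaux
\cite{sw}, exclusion processes \cite{cw} and the excedance algebra
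\cite{ce}. This paper is about the quadratic inequalities that they
satisfy.

The \emph{excedance set} of $\s\in\sg_{n+1}$ is
$$\Exc(\s):=\{j:\s(j)>j\}\subseteq\{1,\dots,n\}.$$
It is recorded by the \emph{excedance word} of $\s$, the word of length
$n$ whose $j$th letter is $b$ if $j\in\Exc(\s)$ and $a$ otherwise. For
an $ab$-word $w$, possibly empty, let $[w]$ be the number of
permutations with excedance word $w$. For example, $35142$ has
excedance word $bbaa$. The permutations with excedance word $ba$ are
$213$, $312$ and $321$, so $[ba]=3$.

Ehrenborg and Steingr\'{\i}msson proved that certain sequences of these
numbers are log-concave, and that the most common excedance set in
$\sg_n$ is $\{1,\dots,\lfloor n/2\rfloor\}$. They conjectured
\cite[Conjecture 5.3]{es} that for all $ab$-words $u,v,w$,
\begin{align}
[uvw]\,[uavaw]&\le[uavw]\,[uvaw],\label{aa}\\
[uvw]\,[uavbw]&\ge[uavw]\,[uvbw],\label{ab}\\
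[uvw]\,[ubvaw]&\ge[ubvw]\,[uvaw],\label{ba}\\
[uvw]\,[ubvbw]&\le[ubvw]\,[uvbw].\label{bb}
\end{align}
In other words, two insertions of the same letter should be negatively
correlated, and two insertions of different letters positively
correlated, however far apart they are made. The margin can be small.
For $u=b$, $v=ba$ and $w=a$, inequality (\ref{ab}) reads
$31\cdot155\ge69\cdot69$, that is, $4805\ge4761$.

Wang \cite{wang} proved (\ref{aa}) and (\ref{bb}), and proved
(\ref{ab}) and (\ref{ba}) when all letters of $v$ are
equal.\footnote{The scope of Wang's theorem and the number of the
conjecture are quoted from memory. Our proofs use no result of \cite{es}
or \cite{wang}.} To our knowledge the two mixed inequalities have
remained open for general $v$. Related inequalities, in which letters
are changed rather than inserted, follow from negative dependence in
the symmetric exclusion process \cite{bbl,blv}.

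We prove the whole conjecture in a form refined by two statistics. The
first is the number $\inv(\s)$ of inversions, that is, of pairs $j<k$
with $\s(j)>\s(k)$. The second is the number $\nest(\s)$ of those
inversions for which $j$ and $k$ are both in $\Exc(\s)$ or both outside
it. These inversions are the nestings of Corteel \cite{cor}, applied to
$\s^{-1}$. Let
$$\br{w}:=\sum_{\s}p^{\nest(\s)}q^{\inv(\s)},$$
summed over the permutations with excedance word $w$. For example,
$\br{ba}=q+q^2+pq^3$. For polynomials $F$ and $G$ we write $F\le G$
when all coefficients of $G-F$ are nonnegative.

\begin{thm}\label{main}
For all $ab$-words $u,v,w$,
\begin{align}
\br{uvw}\br{uavaw}&\le\br{uavw}\br{uvaw},\label{qaa}\\
\br{uvw}\br{uavbw}&\ge\br{uavw}\br{uvbw},\label{qab}\\
\br{uvw}\br{ubvaw}&\ge\br{ubvw}\br{uvaw},\label{qba}\\
\br{uvw}\br{ubvbw}&\le\br{ubvw}\br{uvbw}.\label{qbb}
\end{align}
Equality holds in \eqref{qaa} exactly when $u$ contains no $b$, in
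\eqref{qbb} exactly when $w$ contains no $a$, and in \eqref{qab}
exactly when at least one of these two conditions holds. It never holds
in \eqref{qba}.
\end{thm}

Setting $p=q=1$ gives (\ref{aa})--(\ref{bb}), with the same cases of
equality. Our method also gives the following strong form of
log-concavity.

\begin{thm}\label{lc}
Let $u,v,w$ be $ab$-words, let $c,d\in\{a,b\}$ be letters, equal or
not, and put $F_k:=\br{u\,c^k\,v\,d^{\,n-k}\,w}$. Then
$$F_kF_l\le F_{k+1}F_{l-1}\qquad\text{for all }0\le k<l\le n.$$
\end{thm}

In Section~\ref{gen} we state a lattice inequality for rearrangements
of a multiset and deduce both theorems from it. In Section~\ref{scaf}
we prove that inequality. We first express the enumerator of an
excedance set as a sum over the integer solutions of a system of
inequalities of the form $f(x)-f(y)\le d$, in such a way that both
statistics become linear functions. We then exchange parts of two
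solutions, as in the cell transfer of Lam and Pylyavskyy \cite{lp}.
Section~\ref{cons} contains some further consequences.

\section{Multiset generalization}\label{gen}

Fix a sequence $\m=(m_1,\dots,m_r)$ of positive integers. Put $s_0:=0$,
$s_i:=m_1+\dots+m_i$ and $N:=s_r$. Let $\sg_\m$ be the set of words
$\s=\s(1)\cdots\s(N)$ containing $m_i$ copies of $i$ for each $i$.
Following MacMahon, call $j$ an excedance of $\s$ if $\s(j)$ is larger
than the $j$th letter of the weakly increasing rearrangement of $\s$.
Thus
\begin{equation}\label{excdef}
\Exc(\s)=\{j: j\le s_{\s(j)-1}\}\subseteq\{1,\dots,N-1\}.
\end{equation}
Define $\inv(\s)$ as before, and let
\begin{align*}
\nest(\s):={}&|\{j<k: j,k\in\Exc(\s),\ \s(j)\ge\s(k)\}|\\
&+|\{j<k: j,k\notin\Exc(\s),\ \s(j)>\s(k)\}|.
\end{align*}
For $\m=(1,\dots,1)$ these are the definitions of the introduction.

A \emph{profile} is a function $P:\{0,\dots,N-1\}\to\mathbb Z$ with
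$P(j)-P(j-1)\in\{0,1\}$ for $1\le j\le N-1$. Let $S(P)$ be the set of
$j$ for which this difference is $1$. The pointwise maximum $P\vee Q$
and the pointwise minimum $P\wedge Q$ of two profiles are again
profiles. For $S\subseteq\{1,\dots,N-1\}$ put
$$G_\m(S):=\sum_{\substack{\s\in\sg_\m\\ \Exc(\s)=S}}
p^{\nest(\s)}q^{\inv(\s)},$$
and write $G_\m(P):=G_\m(S(P))$. We do not require $P(0)=0$. Adding a
constant to $P$ does not change $G_\m(P)$, but it can change
$G_\m(P\vee Q)$ and $G_\m(P\wedge Q)$, and we will use this freedom.

\begin{thm}\label{lattice}
For every $\m$ and all profiles $P$ and $Q$,
\begin{equation}\label{lateq}
G_\m(P)\,G_\m(Q)\le G_\m(P\vee Q)\,G_\m(P\wedge Q).
\end{equation}
When $\m=(1,\dots,1)$, equality holds if and only if $P\le Q$ or
$Q\le P$ pointwise.
\end{thm}

To apply this to $ab$-words of different lengths we use the identities
\begin{equation}\label{pad}
\br{aw}=\br{w},\qquad\br{wb}=q\br{w}.
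\end{equation}
For the first, a permutation with excedance word $aw$ begins with $1$;
delete this entry and decrease the others by one. For the second, a
permutation with excedance word $wb$ has its largest entry in the next
to last position. Deleting this entry removes one inversion and no
nesting. Both deletions are bijections onto the set of permutations
with excedance word $w$.

For $k\ge0$ let $\beta_k(u)$ be the number of $b$'s among the last $k$
letters of $u$, and let $\alpha_k(w)$ be the number of $a$'s among the
first $k$ letters of $w$. If $k$ exceeds the length of the word, the
whole word is counted. Define two transitive relations by
\begin{align*}
u\preceq_Lu'&\iff\beta_k(u)\le\beta_k(u')\text{ for all }k,\\
w\preceq_Rw'&\iff\alpha_k(w)\le\alpha_k(w')\text{ for all }k.
\end{align*}
For all words $x$ and $y$ we have
\begin{equation}\label{ins}
xay\preceq_Lxy\preceq_Lxby,\qquad xby\preceq_Rxy\preceq_Rxay.
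\end{equation}
Indeed, if $k$ is at most the length of $y$, then $\beta_k$ takes the
same value on $xay$, $xy$ and $xby$. For larger $k$ its values are
$\beta_{k-1}(xy)$, $\beta_k(xy)$ and $\beta_{k-1}(xy)+1$, which weakly
increase. The second chain is the mirror image of the first, with $a$
and $b$ interchanged.

\begin{cor}\label{blocks}
Suppose that $u\preceq_Lu'$ and $w\preceq_Rw'$.
\begin{enumerate}
\item[(i)] We have $\br{uw'}\br{u'w}\le\br{uw}\br{u'w'}$. Equality
holds if and only if $u$ and $u'$ agree up to initial $a$'s, or $w$ and
$w'$ agree up to final $b$'s.
\item[(ii)] If $v\preceq_Rv'$ and $v'$ is a rearrangement of $v$, then
$$\br{uv'w}\br{u'vw'}\le\br{uvw}\br{u'v'w'}.$$
\end{enumerate}
\end{cor}

\begin{proof}
Prefixing $a$ to $u$ or $u'$, or appending $b$ to $w$ or $w'$,
preserves the hypotheses. By (\ref{pad}) it multiplies the two sides of
each inequality by the same factor. So we may assume that $u$ and $u'$
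have the same length $\ell$, and that $w$ and $w'$ have the same
length. Represent each word in the statement by the profile that rises
at the $b$'s and vanishes at $\ell$.

The profile of $uw$ takes the value $-\beta_k(u)$ at $\ell-k$ and the
value $k-\alpha_k(w)$ at $\ell+k$. Hence, if $P$ and $Q$ are the
profiles of $uw'$ and $u'w$, then $P\ge Q$ to the left of $\ell$ and
$P\le Q$ to the right. So $P\vee Q$ and $P\wedge Q$ are the profiles of
$uw$ and $u'w'$. Moreover $P$ and $Q$ are comparable exactly when
$u=u'$ or $w=w'$. Now (i) follows from Theorem~\ref{lattice}.

For (ii), let $P$ and $Q$ be the profiles of $uv'w$ and $u'vw'$. They
agree at both ends of the middle block. We have $P\le Q$ on that block
and $P\ge Q$ on the other two. So $P\vee Q$ and $P\wedge Q$ are the
profiles of $uvw$ and $u'v'w'$, and Theorem~\ref{lattice} applies
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
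Apply Corollary~\ref{blocks}(i) to the following instances of
(\ref{ins}):
$$\begin{array}{lll}
\text{for (\ref{qaa}):}&uav\preceq_Luv,&w\preceq_Raw;\\
\text{for (\ref{qab}):}&uav\preceq_Luv,&bw\preceq_Rw;\\
\text{for (\ref{qba}):}&uv\preceq_Lubv,&w\preceq_Raw;\\
\text{for (\ref{qbb}):}&uv\preceq_Lubv,&bw\preceq_Rw.
\end{array}$$
The words $uav$ and $uv$ agree up to initial $a$'s exactly when
$ua=au$, that is, when $u$ contains no $b$. The words $uv$ and $ubv$
never do. In the same way, $bw$ and $w$ agree up to final $b$'s exactly
when $w$ contains no $a$, while $w$ and $aw$ never do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lc}]
We may assume that $e:=l-k-1\ge1$. After replacing $u$ by $uc^k$ and
$w$ by $d^{\,n-l}w$, the claim is that
\begin{equation}\label{lceq}
\br{uvd^{\,e+1}w}\br{uc^{e+1}vw}\le\br{ucvd^{\,e}w}\br{uc^evdw}.
\end{equation}
Moving an $a$ to the left past a $b$ does not decrease any $\alpha_k$.
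So if $c=d=a$, then (\ref{lceq}) is Corollary~\ref{blocks}(ii) for
$$ua\preceq_Lu,\qquad va^e\preceq_Ra^ev,\qquad w\preceq_Raw.$$
If $c=d=b$, it is Corollary~\ref{blocks}(ii) for
$$u\preceq_Lub,\qquad b^ev\preceq_Rvb^e,\qquad bw\preceq_Rw.$$

Now let $c=a$ and $d=b$. By (\ref{ins}) and transitivity,
$$ua\preceq_Lu,\quad vb^{e+1}w\preceq_Ra^evw,\qquad
ua^ev\preceq_Luavb^e,\quad bw\preceq_Rw.$$
Two applications of Corollary~\ref{blocks}(i) give
\begin{align*}
\br{u\cdot vb^{e+1}w}\br{ua\cdot a^evw}
&\le\br{ua\cdot vb^{e+1}w}\br{u\cdot a^evw}\\
&=\br{uavb^e\cdot bw}\br{ua^ev\cdot w}\\
&\le\br{uavb^e\cdot w}\br{ua^ev\cdot bw},
\end{align*}
which is (\ref{lceq}). If $c=b$ and $d=a$, interchange the displayed
letters $a$ and $b$ in this argument. All four comparisons are then
reversed. The inequality of Corollary~\ref{blocks}(i) is unchanged when
both of its hypotheses are reversed, so the same two steps apply.
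\end{proof}

\section{Scaffolds}\label{scaf}

In this section we prove Theorem~\ref{lattice}. We begin by expressing
$\inv$ through $\nest$. For $\s\in\sg_\m$ let
$$\dep(\s):=\sum_{j\in\Exc(\s)}\bigl(s_{\s(j)-1}+1-j\bigr).$$
The next identity goes back to Clarke, Steingr\'{\i}msson and Zeng
\cite{csz}. We include its short proof.

\begin{lem}\label{env}
For all $\s\in\sg_\m$ we have $\inv(\s)=\nest(\s)+\dep(\s)$.
\end{lem}

\begin{proof}
We count the inversions $j<k$ for each fixed $j$. If
$j\notin\Exc(\s)$, then (\ref{excdef}) shows that $k\notin\Exc(\s)$.
These inversions make up the second term in the definition of $\nest$.

Let $j\in\Exc(\s)$ and $i=\s(j)$. There are $s_{i-1}$ letters smaller
than $i$, so the number of them to the right of position $j$ is
$$s_{i-1}-(j-1)+|\{h<j:\s(h)\ge i\}|.$$
By (\ref{excdef}), every $h$ counted here is an excedance. Summing over
$j\in\Exc(\s)$ therefore gives $\dep(\s)$ plus the first term in the
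definition of $\nest$.
\end{proof}

\begin{defn}\label{scafdef}
A scaffold is a triple $f=(P,Y,Z)$, where $P$ is a profile and
$Y:\{0,\dots,N\}\to\mathbb Z$ and $Z:\{1,\dots,N\}\to\mathbb Z$ satisfy
\begin{itemize}
\item $Y(0)=P(0)$ and $Y(N)=P(N-1)$,
\item $0\le Y(j)-Y(j-1)\le1$ for $1\le j\le N$,
\item $Y(s_i)\le Z(s_{i-1}+1)\le\dots\le Z(s_i)\le P(s_{i-1})$ for
$1\le i\le r$.
\end{itemize}
\end{defn}

Let $\mathfrak F(P)$ be the finite set of scaffolds with first
component $P$. The \emph{weight} of a scaffold is
$\wt(f):=(pq)^{\nu(f)}q^{\delta(f)}$, where
\begin{align*}
\nu(f)&:=\sum_{i=1}^r\ \sum_{j=s_{i-1}+1}^{s_i}
\Bigl((j-s_{i-1}-1)\bigl(Y(j)-Y(j-1)\bigr)+Z(j)-Y(s_i)\Bigr),\\
\delta(f)&:=\sum_{i=1}^r(s_{i-1}+1)\bigl(Y(s_i)-Y(s_{i-1})\bigr)
-\sum_{j=1}^{N-1}j\bigl(P(j)-P(j-1)\bigr).
\end{align*}
The property of $\nu$ and $\delta$ that matters most is that they are
linear functions of the entries of $f$.

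For example, let $\m=(1,1,1)$ and $P=(0,1,1)$, which is a profile for
the word $ba$. The set $\mathfrak F(P)$ has three elements:
$$\begin{array}{c|c|c}
Y&Z&\wt\\\hline
(0,0,1,1)&(0,1,1)&q\\
(0,0,0,1)&(0,0,1)&q^2\\
(0,0,0,1)&(0,1,1)&pq^3
\end{array}$$
For permutations, scaffolds are the weighted Motzkin paths of Foata and
Zeilberger \cite{fz} in different coordinates. A similar description by
two interacting walks is used for the exclusion process in \cite{bl}.

\begin{prop}\label{count}
For every profile $P$,
$$G_\m(P)=\sum_{f\in\mathfrak F(P)}\wt(f).$$
\end{prop}

\begin{proof}
Adding a constant to all entries of a scaffold gives a scaffold of the
same weight, so we may assume that $P(0)=0$. Put $S:=S(P)$ and $z:=pq$.
Fix integers $t_1,\dots,t_r$ with $0\le t_i\le m_i$ and
$\sum t_i=|S|$, and let
$$y_i:=t_1+\dots+t_i,\qquad g_i:=P(s_{i-1})-y_i.$$
Let $\mathcal A$ be the set of $\s\in\sg_\m$ with $\Exc(\s)=S$ in
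which, for each $i$, exactly $t_i$ copies of $i$ occupy positions in
$S$. Let $\mathcal B$ be the set of scaffolds in $\mathfrak F(P)$ with
$Y(s_i)=y_i$ for all $i$. As $(t_i)$ varies, these sets partition the
words and the scaffolds under consideration. Both $\dep$ on
$\mathcal A$ and $\delta$ on $\mathcal B$ have the constant value
$\sum_i(s_{i-1}+1)t_i-\sum_{j\in S}j$. By Lemma~\ref{env} it is
therefore enough to prove that
\begin{equation}\label{AB}
\sum_{\s\in\mathcal A}z^{\nest(\s)}=\sum_{f\in\mathcal B}z^{\nu(f)}.
\end{equation}

By (\ref{excdef}), a word has excedance set $S$ exactly when each copy
of $i$ placed in $S$ is at a position $\le s_{i-1}$, and each copy of
$i$ placed outside $S$ is at a position $>s_{i-1}$. Call such positions
\emph{admissible} for $i$. In a word of $\mathcal A$, the $y_i$ letters
$\le i$ placed in $S$ all lie among its first $P(s_{i-1})$ elements. So
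$\mathcal A$ is empty if some $g_i$ is negative, and so is $\mathcal B$
by definition. Assume from now on that all $g_i\ge0$. We use the
standard interpretations of the Gaussian coefficient by inversions of
binary words and by partitions in a rectangle.

Fill the positions in $S$ with the letters $1,2,\dots,r$, in this
order. When $i$ is reached, all letters already placed are in positions
admissible for $i$, so $g_i+t_i$ admissible positions are vacant. We
choose $t_i$ of them. The admissible positions form an initial segment
of $S$. Hence the larger letters in $S$ that end up to the left of a
given copy of $i$ occupy precisely the unchosen vacant admissible
positions to its left. Including the $\binom{t_i}2$ pairs of equal
letters, this step contributes the factor
$$z^{\binom{t_i}2}\gauss{g_i+t_i}{t_i}.$$

Next fill the positions outside $S$ with the letters $r,r-1,\dots,1$,
in this order. The positions admissible for $i$ form a final segment of
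the complement of $S$, of size $N-s_{i-1}-|S|+P(s_{i-1})$. The larger
letters already placed all lie in this segment, and there are
$N-s_i-|S|+y_i$ of them. So $m_i+g_i$ admissible positions are vacant,
and we choose $m_i-t_i$ of them. Counting the unchosen vacant positions
to the right of each chosen one gives the factor
$\gauss{m_i+g_i}{m_i-t_i}$. Since
$$\gauss{g+t}{t}\gauss{m+g}{m-t}=\gauss{m}{t}\gauss{m+g}{m},$$
the left side of (\ref{AB}) equals
\begin{equation}\label{prod}
\prod_{i=1}^rz^{\binom{t_i}2}\gauss{m_i}{t_i}\gauss{m_i+g_i}{m_i}.
\end{equation}

A scaffold in $\mathcal B$ is specified by two independent choices for
each $i$. First we choose the $t_i$ indices $j$ with
$s_{i-1}<j\le s_i$ at which $Y$ rises. This contributes to $\nu$ the
sum of a $t_i$-element subset of $\{0,\dots,m_i-1\}$, and so gives the
factor $z^{\binom{t_i}2}\gauss{m_i}{t_i}$. Then we choose the numbers
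$Z(j)-Y(s_i)$, which form an arbitrary weakly increasing sequence of
length $m_i$ in $\{0,\dots,g_i\}$. This gives the factor
$\gauss{m_i+g_i}{m_i}$. Thus the right side of (\ref{AB}) also equals
(\ref{prod}).
\end{proof}

We now regard a scaffold as an integer function $f$ on the set of
\emph{cells}
$$V:=\{\mathsf P_0,\dots,\mathsf P_{N-1},\
\mathsf Y_0,\dots,\mathsf Y_N,\ \mathsf Z_1,\dots,\mathsf Z_N\},$$
with $f(\mathsf P_j)=P(j)$, and similarly for $Y$ and $Z$. The
conditions in Definition~\ref{scafdef}, including the condition that
$P$ be a profile, form a fixed list of \emph{constraints}
$$f(x)-f(y)\le d,\qquad x,y\in V,\quad d\in\{0,1\},$$
where an equation counts as two constraints.

Given two scaffolds $f$ and $g$, let $\Gamma(f,g)$ be the graph on $V$
that joins $x$ and $y$ whenever the list contains a constraint
$(x,y,d)$ for which
\begin{equation}\label{edge}
f(x)-g(y)>d\qquad\text{or}\qquad g(x)-f(y)>d.
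\end{equation}
Call the connected components of this graph \emph{clusters}. The
following lemma is the mechanism behind cell transfer \cite{lp} and
Sheffield's cluster swapping \cite{sh}. Inequalities of the kind it
yields can also be approached through the four functions theorem
\cite{ad} and its multivariate form \cite{cp}.

\begin{lem}\label{swap}
Let $f$ and $g$ be scaffolds.
\begin{enumerate}
\item[(i)] No cluster contains both a cell where $f>g$ and a cell where
$f<g$.
\item[(ii)] Let $f'$ and $g'$ be obtained by exchanging the values of
$f$ and $g$ on a union $K$ of clusters. Then $f'$ and $g'$ are
scaffolds, $\Gamma(f',g')=\Gamma(f,g)$, and
$\wt(f')\wt(g')=\wt(f)\wt(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f(x)-g(y)>d$ for a constraint $(x,y,d)$. Comparison with
$g(x)-g(y)\le d$ gives $f(x)>g(x)$, and comparison with
$f(x)-f(y)\le d$ gives $f(y)>g(y)$. The other case of (\ref{edge}) is
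symmetric. So $f-g$ has the same nonzero sign at the two ends of every
edge, which proves (i).

For (ii), fix a constraint $(x,y,d)$ and consider the two pairs of
numbers
$$\{f(x)-f(y),\ g(x)-g(y)\},\qquad\{f(x)-g(y),\ g(x)-f(y)\}.$$
If $K$ contains both or neither of $x$ and $y$, the exchange preserves
each pair. If $K$ contains just one of them, the exchange interchanges
the two pairs. But then $x$ and $y$ are not adjacent, so all four
numbers are at most $d$. In either case $f'$ and $g'$ satisfy the
constraint, and the truth value of (\ref{edge}) is unchanged. Finally
$f'+g'=f+g$, and $\nu$ and $\delta$ are linear, so the product of the
weights is preserved.
\end{proof}

Fix profiles $P$ and $Q$, and let
$$I^+:=\{\mathsf P_j:P(j)>Q(j)\},\qquad
I^-:=\{\mathsf P_j:P(j)<Q(j)\}.$$
Call a pair of scaffolds \emph{linked} if one of its clusters meets
both $I^+$ and $I^-$.

\begin{thm}\label{diff}
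We have
$$G_\m(P\vee Q)\,G_\m(P\wedge Q)-G_\m(P)\,G_\m(Q)
=\sum_{(f,g)}\wt(f)\wt(g),$$
summed over the linked pairs in
$\mathfrak F(P\vee Q)\times\mathfrak F(P\wedge Q)$.
\end{thm}

\begin{proof}
For a pair of scaffolds $(f,g)$, let $\varphi(f,g)$ be obtained by
exchanging values on all clusters that meet $I^-$. By
Lemma~\ref{swap}(ii), the map $\varphi$ preserves the clusters and the
product of the weights. In particular it is an involution, and it takes
unlinked pairs to unlinked pairs.

On an unlinked pair, $\varphi$ exchanges the values at every cell of
$I^-$ and at no cell of $I^+$. At the remaining cells $\mathsf P_j$ the
profiles $P$, $Q$, $P\vee Q$ and $P\wedge Q$ all agree. Hence $\varphi$
restricts to a bijection between the unlinked pairs in
$\mathfrak F(P)\times\mathfrak F(Q)$ and the unlinked pairs in
$\mathfrak F(P\vee Q)\times\mathfrak F(P\wedge Q)$. By
Lemma~\ref{swap}(i), every pair in $\mathfrak F(P)\times\mathfrak F(Q)$
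is unlinked. The result now follows from Proposition~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Inequality (\ref{lateq}) follows from Theorem~\ref{diff}, and it is an
equality when $P$ and $Q$ are comparable. It remains to find a linked
pair when $\m=(1,\dots,1)$ and $P$ and $Q$ are incomparable. For this
$\m$ the last condition of Definition~\ref{scafdef} reads
$Y(j+1)\le Z(j+1)\le P(j)$ for $0\le j\le N-1$.

The function $P-Q$ takes both signs and changes by at most one at each
step. So there are indices $k<l$ such that $P-Q$ is $1$ at one of them,
$-1$ at the other, and $0$ strictly between them. Put $T:=P\vee Q$ and
$B:=P\wedge Q$. Let $C(j):=B(j)-1$ for $k<j<l$, and $C(j):=B(j)$
otherwise. Then $C(j)=T(j)-1$ for $k\le j\le l$. It follows that $C$ is
a profile, that $C\le B$, and that $C$ agrees with $B$ at $0$ and at
$N-1$. We therefore obtain scaffolds $f=(T,Y,Z)$ and $g=(B,Y',Z')$ by
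setting $Y(0):=T(0)$, $Y'(0):=B(0)$ and
$$Y(j+1)=Z(j+1):=T(j),\qquad Y'(j+1)=Z'(j+1):=C(j)$$
for $0\le j\le N-1$.

We have $f-g=1$ at each cell of the sequence
$$\mathsf P_k,\ \mathsf Z_{k+1},\ \mathsf Y_{k+1},\ \mathsf Y_{k+2},\
\dots,\ \mathsf Y_{l+1},\ \mathsf Z_{l+1},\ \mathsf P_l.$$
Any two consecutive cells in it, taken in a suitable order, are subject
to a constraint $(x,y,d)$ that $f$ satisfies with equality. (For two
$\mathsf Y$-cells this holds because each increment of $Y$ is $0$ or
$1$.) Then $f(x)-g(y)=d+1$, so the two cells are adjacent in
$\Gamma(f,g)$. Thus $\mathsf P_k$ and $\mathsf P_l$ lie in one cluster,
and $(f,g)$ is linked.
\end{proof}

\section{Some further consequences}\label{cons}

Theorem~\ref{lattice} has a consequence that can be stated without
profiles. It is an analog, for excedance sets, of the sorting
inequality for Schur functions proved by Lam, Postnikov and Pylyavskyy
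\cite{lpp}. The deduction is a standard one in discrete convex analysis
\cite{mur}.

\begin{cor}\label{sort}
Let $S,T\subseteq\{1,\dots,N-1\}$, and list the elements of their
multiset union as $j_1\le j_2\le j_3\le\cdots$. Then, for every $\m$,
$$G_\m(S)\,G_\m(T)\le
G_\m(\{j_1,j_3,\dots\})\,G_\m(\{j_2,j_4,\dots\}).$$
\end{cor}

\begin{proof}
Let $P$ and $Q$ be the profiles of $S$ and $T$ that vanish at $0$. The
sets on the right have profiles $\lceil(P+Q)/2\rceil$ and
$\lfloor(P+Q)/2\rfloor$. Suppose that $|P-Q|\ge2$ somewhere, say
$P(j)-Q(j)\ge2$. Replace $(P,Q)$ by
$$\bigl((P-1)\vee Q,\ P\wedge(Q+1)\bigr).$$
By Theorem~\ref{lattice} for $P-1$ and $Q$, this weakly increases the
product $G_\m(P)G_\m(Q)$. It preserves $P+Q$. It decreases $|P-Q|$ by
two wherever $P-Q\ge2$, and preserves $|P-Q|$ elsewhere. After finitely
many such steps $|P-Q|\le1$ everywhere. One more application of
Theorem~\ref{lattice} then completes the proof.
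\end{proof}

Our inequalities also hold for a second Mahonian statistic. Denert's
statistic, in the form given by Foata and Zeilberger \cite{fz} for
permutations and by Han \cite{han} for words, is
$$\den(\s):=\nest(\s)+\sum_{j\in\Exc(\s)}j.$$
The sum of the elements of $S(P)$ is a linear function of $P$, and
$P+Q=(P\vee Q)+(P\wedge Q)$. So replacing $\nest$ by $\den$ multiplies
both sides of (\ref{lateq}) by the same power of $p$, and the same is
true in Corollary~\ref{sort}. This proves the following.

\begin{cor}
Theorem~\ref{lattice} and Corollary~\ref{sort} remain true when each
word $\s$ is given the weight $p^{\den(\s)}q^{\inv(\s)}$.
\end{cor}

Finally, a permutation has no nestings exactly when it avoids the
pattern $321$. Setting $p=0$ thus shows that the inequalities of
Theorems~\ref{main} and~\ref{lc} hold for $321$-avoiding permutations
counted by inversions. By Proposition~\ref{count}, the number of
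$321$-avoiding permutations with excedance set $S(P)$ is the number of
profiles $C\le P$ with the same endpoints as $P$. The case $p=0$,
$q=1$, $c=b$, $d=a$ of Theorem~\ref{lc}, with $u$ and $w$ empty, is
therefore Hildebrand's log-concavity theorem for lattice paths
\cite{hil}, which settled a conjecture of Simion.

\end{document}
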